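# LeBrun's curvature inequalities from a single monopole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of LeBrun's sharp lower bounds for the $L^2$ norms of scalar and Ricci curvature among metrics adapted to a Kähler class, including the equality cases. The proof uses one solution of the Seiberg–Witten equations for the given metric. The new step is to apply the Weitzenböck formula for 2-forms to $\sigma(\Phi)/|\Phi|$ instead of $\sigma(\Phi)$. The theorem then follows by completing squares. We also give a short proof of LeBrun's complementary theorem, that the analogous bound for the full curvature tensor is false.

## 1. Statements and previous work

Manifolds are closed, connected and oriented, and integrals use the Riemannian measure. We write $s$, $r$, $W_+$ and $\mathcal R$ for the scalar curvature, Ricci tensor, self-dual Weyl curvature and curvature operator. As in [L08], $W_+$ and $\mathcal R$ carry their Hilbert–Schmidt norms as operators on 2-forms. A metric is *adapted* to a class $[\omega]$ if the harmonic representative $\omega$ is self-dual.

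Our main subject is Theorem 1 of [L08]. The equality clause below includes the description of the Kähler structure given there directly after the theorem.

**Theorem A (LeBrun).** *Let $(M,J)$ be a compact complex surface, and let $[\omega]$ be a Kähler class with $c_1\cdot[\omega]\le0$. Every Riemannian metric $g$ adapted to $[\omega]$ satisfies*

$$\int s^2\ \ge\ 32\pi^2\frac{(c_1\cdot[\omega])^2}{[\omega]^2},
\qquad
\int|r|^2\ \ge\ 8\pi^2\left[2\frac{(c_1\cdot[\omega])^2}{[\omega]^2}-c_1^2\right].$$

*Equality holds in either inequality if and only if $g$ is a constant-scalar-curvature Kähler metric, for a complex structure with first Chern class $c_1$, whose Kähler class is a positive multiple of $[\omega]$.*

We also prove Theorem 2 of [L08], which shows that there is no corresponding third inequality.

**Theorem B (LeBrun).** *There is a Riemannian 4-manifold $(M,g)$, with a spin$^c$ structure of almost-complex type and non-zero Seiberg–Witten invariant, and a self-dual harmonic form $\omega$, such that*

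$$\int|\mathcal R|^2\ <\ 8\pi^2\left[\frac{(c_1\cdot[\omega])^2}{[\omega]^2}-(\chi+3\tau)(M)\right].$$

The existence results surveyed at the end of [L08] are not treated here.

### Known proofs

The scalar inequality in Theorem A already has a short proof [L95], based on Witten's estimate [W], and we keep that argument. The difficulty is the Ricci inequality and its equality case. The inequality is deduced from the estimate

$$\int\big(s-\sqrt6\,|W_+|\big)^2\ \ge\ 72\pi^2(c_1^+)^2, \tag{1}$$

where $c_1^+$ is the self-dual harmonic part of $c_1$. I know three proofs of (1). For a recent survey of the subject, see [L26].

1. In [L01], one Seiberg–Witten solution gives an $L^3$ estimate. This is converted to an $L^2$ estimate by solving a modified Yamabe problem, following an idea of Gursky.
2. The simplified proof in [L04, L06] uses conformal invariance of the Dirac operator to solve a family of weighted Seiberg–Witten equations. It then applies Hölder's inequality and optimizes over the weight.
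3. Furuta and Matsuo [FM] build the curvature into modified equations. Their estimate is immediate once they have proved a new compactness theorem and shown that the modified equations define the usual invariant.

In each case, equality is analyzed separately and leads first to an almost-Kähler structure.

The proof of Theorem B in [L08] uses Kodaira fibrations of positive signature, Fine's existence theorem for constant-scalar-curvature Kähler metrics on them [F], and Taubes's theorem for the reversed orientation.

### What is new

* The Lemma in §3 gives the $L^2$ estimate directly. Theorem A then needs no conformal change, weights, $L^3$ estimate, new compactness theorem or almost-Kähler geometry. The identities that prove the inequalities also give the equality case.
* The same argument proves (1) assuming a solution for the single metric $g$. The proofs in [L01, L04, L06] assume solutions throughout its conformal class.
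* Theorem B is proved by a direct curvature computation for an explicit perturbation of a product metric. The examples satisfy all the hypotheses of Theorem A.

## 2. Standard facts

The formulas in this section are classical; see [B] and [L06, §§2–3], whose conventions we follow. Put

$$w=\sqrt{24}\,|W_+|.$$

For a Kähler metric, $w=|s|$.

**Gauss–Bonnet.** The Gauss–Bonnet and signature formulas give

$$4\pi^2(2\chi+3\tau)=\int\left(\frac{s^2}{24}+2|W_+|^2-\frac{|\mathring r|^2}{2}\right).$$

Here $|r|^2=|\mathring r|^2+s^2/4$, and $c_1^2=2\chi+3\tau$ on a complex surface. Thus

$$\int|r|^2+8\pi^2c_1^2=\frac16\int(2s^2+w^2). \tag{2}$$

**Self-dual forms.** On self-dual 2-forms the Hodge Laplacian equals $\nabla^*\nabla-2W_++s/3$, and it is non-negative. Since $W_+$ is a trace-free symmetric operator in dimension three, its eigenvalues have absolute value at most $\sqrt{2/3}\,|W_+|=w/6$. Hence every smooth self-dual form $\psi$ satisfies

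$$\int\Big(3|\nabla\psi|^2+(s+w)|\psi|^2\Big)\ge0. \tag{3}$$

**Spinors.** Fix a spin$^c$ structure with determinant line bundle $L$. Let $A$ be a unitary connection on $L$, so that $iF_A$ represents $2\pi c_1(L)$. A positive spinor $\Phi$ determines a real self-dual form $\sigma(\Phi)$. The map $\sigma$ commutes with parallel transport, and in suitable orthonormal frames $\sqrt8\,\sigma$ is the Hopf map

$$(a,b)\longmapsto\big(|a|^2-|b|^2,\ 2a\bar b\big).$$

At $(a,0)$ with $a\ge0$, the derivative of this map is $(\dot a,\dot b)\mapsto2a\big(\operatorname{Re}\dot a,\ \overline{\dot b}\big)$, which has operator norm $2a$. Therefore $\mu=\sqrt8\,\sigma(\Phi)$ satisfies

$$|\mu|=|\Phi|^2,\qquad|\nabla\mu|\le2|\Phi|\,|\nabla_A\Phi|. \tag{4}$$

If $D_A\Phi=0$, the Lichnerowicz formula gives

$$\int\Big(4|\nabla_A\Phi|^2+s|\Phi|^2-8\langle iF_A^+,\sigma(\Phi)\rangle\Big)=0. \tag{5}$$

A nowhere-zero $\Phi$ defines an orthogonal almost-complex structure with fundamental form $4\sigma(\Phi)/|\Phi|^2$ and anticanonical bundle isomorphic to $L$. If $\Phi$ is parallel, this structure is Kähler.

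**Existence of solutions.** For a metric $g$ and a self-dual form $\eta$, the Seiberg–Witten equations are

$$D_A\Phi=0,\qquad iF_A^+=\eta-\sigma(\Phi).$$

We use one result from gauge theory, the basic computation on which the earlier proofs of Theorem A also rest [W, T]; see [HT] for an exposition.

> The canonical spin$^c$ structure of a compact Kähler surface has Seiberg–Witten invariant $\pm1$. When $b_+=1$, this holds in the chamber $\int\eta\wedge\omega_g>2\pi c_1\cdot[\omega_g]$, where $\omega_g$ is a $g$-self-dual harmonic form pairing positively with the Kähler class.

To check the sign, note that for the Kähler metric, with Kähler form $\omega_0$, the Chern connection and a non-zero parallel spinor solve the equations with $\eta=(s+|\Phi|^2)\omega_0/4$. This lies in the stated chamber.

In particular, let $g$ be adapted to a Kähler class $[\omega]$, with harmonic representative $\omega$, and let $t$ be a constant. Then

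$$D_A\Phi=0,\quad iF_A^+=t\omega-\sigma(\Phi)
\quad\text{has a smooth solution if}\quad t[\omega]^2>2\pi c_1\cdot[\omega]. \tag{6}$$

## 3. An inequality for all spinors

**Lemma.** *On a closed Riemannian spin$^c$ 4-manifold, every unitary connection $A$ and every smooth positive spinor $\Phi$ satisfy*

$$\int\Big(12|\nabla_A\Phi|^2+(s+w)|\Phi|^2\Big)\ge0.$$

**Proof.** We apply (3) to $\mu/|\Phi|$, smoothed at the zeros of $\Phi$. Put $q=|\Phi|^2=|\mu|$. For $\varepsilon>0$, set

$$\psi=\frac{\mu}{\sqrt{q+\varepsilon}},\qquad\theta=\frac q{q+\varepsilon}\in[0,1].$$

Differentiating $|\mu|^2=q^2$ gives $\langle\nabla\mu,\mu\rangle=q\,dq$. Together with (4), this yields

$$(q+\varepsilon)|\nabla\psi|^2
=\left|\nabla\mu-\frac{dq\otimes\mu}{2(q+\varepsilon)}\right|^2
=|\nabla\mu|^2-\Big(\theta-\frac{\theta^2}4\Big)|dq|^2
\le4q\,|\nabla_A\Phi|^2.$$

So $|\nabla\psi|^2\le4|\nabla_A\Phi|^2$. Also $|\psi|^2=q^2/(q+\varepsilon)$ tends uniformly to $q$ as $\varepsilon\to0$. Substitute in (3) and let $\varepsilon\to0$. ∎

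The earlier proofs apply (3) to $\mu$ itself. That gives an inequality quartic in $\Phi$, which is the source of the $L^3$ norm. The Lemma is quadratic in $\Phi$, so it combines directly with (5).

## 4. Proof of Theorem A

Put $\Lambda=32\pi^2(c_1\cdot[\omega])^2/[\omega]^2$. By (2), the two inequalities to be proved are

$$\int s^2\ge\Lambda,\qquad\int(2s^2+w^2)\ge3\Lambda. \tag{7}$$

We prove them, and show that equality in either implies the following statement:

$(*)$ *The scalar curvature is constant, and there is a pair $(A,\Phi)$ with $\nabla_A\Phi=0$ for which $\sigma(\Phi)$ is a positive constant multiple of $\omega$.*

**The case $c_1\cdot[\omega]<0$.** Take a solution of (6) with $t=0$, and put $q=|\Phi|^2$. Since $\omega$ is closed and self-dual,

$$\int\langle\sigma(\Phi),\omega\rangle=-\int iF_A\wedge\omega=-2\pi c_1\cdot[\omega]>0.$$

By Cauchy–Schwarz,

$$\int q^2=8\int|\sigma(\Phi)|^2\ge\Lambda, \tag{8}$$

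with equality only if $\sigma(\Phi)$ is a positive constant multiple of $\omega$.

Formula (5) reads

$$4\int|\nabla_A\Phi|^2=-\int q(s+q). \tag{9}$$

Substituting this in the Lemma gives

$$\int q\,(w-2s-3q)\ge0. \tag{10}$$

Now integrate the two algebraic identities

$$\begin{aligned}
s^2&=q^2+(s+q)^2-2q(s+q),\\
2s^2+w^2&=3q^2+2(s+q)^2+(w-q)^2+2q(w-2s-3q).
\end{aligned}$$

The last terms, $-2q(s+q)$ and $2q(w-2s-3q)$, have non-negative integrals by (9) and (10). So (8) gives both inequalities in (7).

If equality holds in either, then $s+q\equiv0$ and equality holds in (8). By (9), $\nabla_A\Phi=0$. Hence $s=-q$ is constant, and $(*)$ holds.

**The case $c_1\cdot[\omega]=0$.** Here $\Lambda=0$, so (7) is trivial, and equality in either inequality forces $s\equiv0$. Suppose that $s\equiv0$. Perturbing by $\omega$ as in [T, L97], take a solution of (6) with $t=1$. Then $\sigma(\Phi)=\omega-iF_A^+$ and $\int\langle iF_A^+,\omega\rangle=2\pi c_1\cdot[\omega]=0$. So (5) becomes

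$$\int\Big(4|\nabla_A\Phi|^2+8|F_A^+|^2\Big)=0.$$

Thus $\nabla_A\Phi=0$ and $\sigma(\Phi)=\omega$, and $(*)$ holds.

**Conclusion.** Under $(*)$, the non-zero parallel spinor $\Phi$ makes $g$ a Kähler metric of constant scalar curvature. The complex structure has first Chern class $c_1(L)=c_1$, and the Kähler form $4\sigma(\Phi)/|\Phi|^2$ is a positive multiple of $\omega$.

Conversely, let $g$ be such a metric, with Kähler class $\lambda[\omega]$. Its volume is $\lambda^2[\omega]^2/2$, and $\int s=4\pi\lambda\,c_1\cdot[\omega]$. Since $s$ is constant, $\int s^2=\Lambda$. Since $w=|s|$, both inequalities in (7) are equalities. ∎

**Remark (the estimate (1)).** Suppose only that the unperturbed equations have a solution for one metric $g$, on any closed spin$^c$ 4-manifold. Then (9) and (10) still hold. By (10) and Cauchy–Schwarz, $3\|q\|_{L^2}\le\|w-2s\|_{L^2}$. The harmonic part of $\sigma(\Phi)$ is $-2\pi c_1^+$, so $\int q^2\ge32\pi^2(c_1^+)^2$. Therefore

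$$\int\big(s-\sqrt6\,|W_+|\big)^2=\frac14\int(w-2s)^2\ge\frac94\int q^2\ge72\pi^2(c_1^+)^2.$$

## 5. Proof of Theorem B

We use almost-Kähler metrics on the product of a torus and a hyperbolic surface. Sung [S] earlier used almost-Kähler metrics on this manifold to show that the weight of the Weyl term in estimates of type (1) cannot be increased arbitrarily. I know his result through its statement in [FM, §2.3], which concerns a different functional.

**The metrics.** Let $(\Sigma,h)$ be a closed oriented surface of curvature $-1$, with area form $\alpha$. Take a non-zero holomorphic quadratic differential, for example the square of a holomorphic 1-form. Its real part, with an index raised, is a symmetric trace-free endomorphism $Q\not\equiv0$ of $T\Sigma$. The Cauchy–Riemann equations say that $\operatorname{div}Q=0$, or equivalently that $d^\nabla Q=0$.

Let $M=(\mathbb R/4\pi\mathbb Z)^2\times\Sigma$, with coordinates $x,y$ on the torus. Define

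$$f(x)=\sin(x/2),\qquad h_x=h\big(e^{2\varepsilon f(x)Q}\,\cdot\,,\cdot\big),\qquad g_\varepsilon=dx^2+dy^2+h_x.$$

Since $\operatorname{tr}Q=0$, each $h_x$ has area form $\alpha$. So the volume form of $g_\varepsilon$, and its total volume $V$, do not depend on $\varepsilon$. For the same reason, the closed form

$$\omega=dx\wedge dy+\alpha$$

is self-dual, and hence harmonic, for every $g_\varepsilon$.

The product $(M,g_0)$ is a Kähler surface with $b_+=2\operatorname{genus}(\Sigma)+1>1$. Its canonical spin$^c$ structure is of almost-complex type and has invariant $\pm1$. Moreover,

$$\chi=\tau=0,\qquad2\pi c_1=-[\alpha],\qquad2\pi c_1\cdot[\omega]=-V,\qquad[\omega]^2=2V.$$

The right-hand side in Theorem B therefore equals $V$. It remains to show that $\int|\mathcal R|^2<V$ for small $\varepsilon\ne0$.

**The curvature.** The $y$-circle is a flat factor. For the metric $dx^2+h_x$, the slice $\{x\}\times\Sigma$ has shape operator

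$$S=\tfrac12h_x^{-1}\partial_xh_x=\varepsilon f'Q.$$

Let $K$ be the Gauss curvature of $h_x$, and let $e_1,e_2$ be an $h_x$-orthonormal frame. The Gauss, Codazzi and Riccati equations give the blocks of the curvature operator in the basis $e_1\wedge e_2$, $\partial_x\wedge e_1$, $\partial_x\wedge e_2$. They yield

$$|\mathcal R|^2=(K-\det S)^2+2\big|(d^{\nabla^{h_x}}S)(e_1,e_2)\big|^2+|\partial_xS+S^2|^2.$$

We expand the three terms, writing $|Q|^2=\operatorname{tr}Q^2$. All error terms are uniform on $M$.

*First term.* The variation of scalar curvature in a direction $k$ is $\Delta\operatorname{tr}k+\operatorname{div}\operatorname{div}k-\langle r,k\rangle$ [B, Theorem 1.174]. At $h$ this vanishes for $k=Q$. Hence $\kappa:=K+1$ is $O(\varepsilon^2)$. Since $\det S=-\frac12\varepsilon^2(f')^2|Q|^2$,

$$(K-\det S)^2=1-2\kappa-\varepsilon^2(f')^2|Q|^2+O(\varepsilon^4).$$

By Gauss–Bonnet, $\int_\Sigma\kappa\,\alpha=0$ for each $x$.

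*Second term.* The Levi-Civita connections of $h_x$ and $h$ differ by $O(\varepsilon)$, and $d^{\nabla^h}Q=0$. So $d^{\nabla^{h_x}}S=O(\varepsilon^2)$, and this term is $O(\varepsilon^4)$.

*Third term.* This equals $\varepsilon^2(f'')^2|Q|^2+O(\varepsilon^3)$.

The mean value of $(f'')^2-(f')^2$ is $\frac1{32}-\frac18=-\frac3{32}$. Integrating, we obtain

$$\int_M|\mathcal R|^2=V-\frac3{32}\,\varepsilon^2\int_M|Q|^2+O(\varepsilon^3).$$

This is less than $V$ for all small $\varepsilon\ne0$. ∎

The metrics $g_\varepsilon$ are adapted to the Kähler class $[\omega]$, which has $c_1\cdot[\omega]<0$. So Calabi's bound for $\int|\mathcal R|^2$ fails under the hypotheses of Theorem A, even for metrics arbitrarily $C^\infty$-close to a Kähler metric of constant scalar curvature.

## References

[B] A. Besse, *Einstein Manifolds*, Springer, 1987.

[F] J. Fine, *Constant scalar curvature Kähler metrics on fibred complex surfaces*, J. Differential Geom. 68 (2004); arXiv:math/0401275.

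[FM] M. Furuta and S. Matsuo, *The perturbation of the Seiberg–Witten equations revisited*, arXiv:1405.1219.

[HT] M. Hutchings and C. H. Taubes, *An introduction to the Seiberg–Witten equations on symplectic manifolds*, in *Symplectic Geometry and Topology*, IAS/Park City Math. Ser. 7, AMS, 1999.

[L95] C. LeBrun, *Polarized 4-manifolds, extremal Kähler metrics, and Seiberg–Witten theory*, Math. Res. Lett. 2 (1995); arXiv:dg-ga/9506002.

[L97] C. LeBrun, *Yamabe constants and the perturbed Seiberg–Witten equations*, Comm. Anal. Geom. 5 (1997).

[L01] C. LeBrun, *Ricci curvature, minimal volumes, and Seiberg–Witten theory*, Invent. Math. 145 (2001); arXiv:math/0003068.

[L04] C. LeBrun, *Einstein metrics, four-manifolds, and differential topology*, arXiv:math/0404359.

[L06] C. LeBrun, *Four-manifolds, curvature bounds, and convex geometry*, arXiv:math/0611450.

[L08] C. LeBrun, *The Einstein–Maxwell equations, extremal Kähler metrics, and Seiberg–Witten theory*, arXiv:0803.3734.

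[L26] C. LeBrun, *An overview of Einstein 4-manifolds*, arXiv:2609.03033.

[S] C. Sung, *Extremal almost-Kähler metrics and Seiberg–Witten theory*, Ann. Global Anal. Geom. 22 (2002).

[T] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994); and *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995).

[W] E. Witten, *Monopoles and four-manifolds*, Math. Res. Lett. 1 (1994).
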